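\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\A}{\mathcal{A}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\fD}{f\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Ho}{\mathcal{H}}
\newcommand{\Op}{\mathcal{O}}
\newcommand{\Pp}{\mathcal{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\h}{\mathrm{h}}
\newcommand{\Mod}{\mathrm{Mod}}
\newcommand{\Diff}{\mathrm{Diff}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Cob}{\mathrm{Cob}}
\newcommand{\Fin}{\mathrm{Fin}_*}
\newcommand{\Cact}{\mathrm{Cact}}
\newcommand{\SO}{\mathrm{SO}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{A rigidity theorem for the surface category and the little discs}
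\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the symmetric monoidal $\infty$-category of two-dimensional cobordisms with incoming boundary, the framed little discs operad in positive arities, and the little discs operad are each determined by the homotopy classes of their structure maps. We use this to identify the $\infty$-operad of normalized cacti of Basualdo Bonatto, Chettih, Linton, Raynor, Robertson and Wahl with the framed little discs operad. We also show that, in every genus, the gluing of admissible fat graphs along circles is coherently associative in exactly one way up to equivalence. Rigidity fails for the full cobordism category, where closed surfaces are allowed.
\end{abstract}

\maketitle

\section{Introduction}

Graph models for the moduli spaces of surfaces come with gluing maps that are often not associative. Two circles must be rescaled to a common length before they are identified, and the outcome of several such operations depends on their order. This happens for Kaufmann's normalized cacti in genus zero \cite{Kau05}, and for the admissible fat graphs used by Egas Santander in arbitrary genus \cite{Ega15}. In \cite{BCL22}, Basualdo Bonatto, Chettih, Linton, Raynor, Robertson and Wahl extend the gluing of normalized cacti to an $\infty$-operad, and leave open the corresponding problem for fat graphs.

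To use such a coherent structure one needs to know that it is the intended one. The graph models provide less than this, namely homotopy equivalences with moduli spaces under which the gluing maps agree up to homotopy. In general such data does not determine an $\infty$-category or an $\infty$-operad, even when all spaces involved are aspherical, and we know of no earlier proof that the $\infty$-operad of \cite{BCL22} is the framed little discs operad. We show that for surfaces nothing more has to be checked.

We consider the maps
\begin{equation*}
\D \to \fD \to \C
\end{equation*}
from the little discs operad to the framed little discs operad, both in positive arities, and from there to the symmetric monoidal $\infty$-category of oriented surfaces with an incoming circle on every component. We prove that each of the three is rigid: an equivalence with any other $\infty$-operad that respects the structure maps up to unspecified homotopies lifts, essentially uniquely, to an equivalence of $\infty$-operads (Theorems~\ref{thm:surfaces}, \ref{thm:framed} and~\ref{thm:discs}). Even the symmetric group actions need only be known up to homotopy. The same holds for $\C$ without its monoidal structure. In other words, the mapping class groups and the conjugacy classes of their gluing homomorphisms determine all higher coherences.

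It follows that every coherent extension of the gluing of normalized cacti is the framed little discs operad (Corollary~\ref{cor:cacti}). It also follows that the gluing of fat graphs along circles has exactly one coherent extension up to equivalence (Corollary~\ref{cor:graphs}). In the latter statement existence is formal, and uniqueness is the substantial part. We do not treat gluing along intervals. Some condition on the boundary is necessary, since the full cobordism category is not rigid (Proposition~\ref{prop:closed}).

The article is organized as follows. In the second section, we define rigidity and reduce it to the vanishing of two cohomology groups. In the third section, we describe the relevant cochains for $\C$ in terms of Dehn twists and prove that they form an acyclic complex. In the fourth section, we treat the two operads of discs. In the last section, we turn to the graph models and compare our results with earlier recognition principles.

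\section{Preliminaries}

We denote by $\Ho$ the homotopy category of CW-complexes and by $\Fin$ the category of finite pointed sets. We follow \cite{Lur17} for $\infty$-operads, and we regard symmetric monoidal $\infty$-categories as $\infty$-operads.

\subsection{Homotopy categories and rigidity}

The objects and mapping spaces of an $\infty$-category $\A$ form a category $\h\A$ enriched in $\Ho$. Passing to path components gives an ordinary category $\pi_0\A$. Similarly, the spaces of operations of an $\infty$-operad $\Op$ form a colored symmetric operad $\h\Op$ in $\Ho$.

\begin{definition}
An $\infty$-category $\A$ is \textbf{rigid} if, for every $\infty$-category $\E$, every equivalence $\h\A \to \h\E$ is induced by an equivalence $\A \to \E$, which is unique up to a natural equivalence with identity components. Rigid $\infty$-operads are defined in the same way.
\end{definition}

An $\infty$-operad $\Op$ is rigid as soon as its $\infty$-category of operators $\Op^\otimes$ is. Indeed, an equivalence $\h\Op \to \h\Pp$ gives an equivalence $\h(\Op^\otimes) \to \h(\Pp^\otimes)$ over $\Fin$. Any lift of it lies over $\Fin$, because $\Fin$ is an ordinary category, and it preserves cocartesian morphisms, because it is an equivalence. The lift is therefore an equivalence of $\infty$-operads, and it is symmetric monoidal when $\Op$ and $\Pp$ are symmetric monoidal $\infty$-categories.

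\subsection{Categories enriched in groupoids}

An $\infty$-category whose mapping spaces are $1$-types can be presented by a category enriched in groupoids, and functors between two such correspond to pseudofunctors. We write horizontal composition as juxtaposition and vertical composition as $\circ$.

Let $\A$ be enriched in groupoids. For $n \geq 1$, let $C^n(\A)$ be the product, over all sequences of objects $x_0, \dots, x_n$, of the groups of natural automorphisms of the composition functors
\begin{equation*}
\A(x_0,x_1) \times \cdots \times \A(x_{n-1},x_n) \to \A(x_0,x_n),
\end{equation*}
and let $C^0(\A) = \prod_x \Aut(1_x)$. The \textbf{cofaces} $d^j \colon C^{n-1}(\A) \to C^n(\A)$ are given by
\begin{equation*}
(d^j a)(f_1, \dots, f_n) =
\begin{cases}
a(f_2, \dots, f_n)\, f_1 & j = 0, \\
a(f_1, \dots, f_{j+1}f_j, \dots, f_n) & 0 < j < n, \\
f_n\, a(f_1, \dots, f_{n-1}) & j = n.
\end{cases}
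\end{equation*}
When all these groups are abelian we write them additively, and $\delta = \sum (-1)^j d^j$ makes $C^*(\A)$ a cochain complex. This is a multiplicative form of the complex of Davydov and Crane--Yetter \cite{Dav97, CY98}. Splitting the groupoids into components, we have
\begin{equation*}
C^n(\A) = \prod_{\sigma} Z(\sigma),
\end{equation*}
where $\sigma = (x_0 \to \cdots \to x_n)$ runs over all \textbf{strings} of $n$ composable morphisms in $\pi_0\A$. If $f_1, \dots, f_n$ represent $\sigma$, then $Z(\sigma)$ is the centralizer of the image of $\prod_i \Aut(f_i)$ in $\Aut(f_n \cdots f_1)$. We write $d_j\sigma$ for the string obtained by omitting $x_j$.

The next lemma is the usual obstruction argument for associators.

\begin{lemma} \label{lem:obstruction}
If all $C^n(\A)$ are abelian and the cohomology of $C^*(\A)$ vanishes in degrees $2$ and $3$, then $\A$ is rigid.
\end{lemma}

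\begin{proof}
Consider an equivalence $F \colon \h\A \to \h\E$. The mapping spaces of $\E$ are $1$-types, so we may assume that $\E$ is enriched in groupoids and represent $F$ by equivalences $\A(x,y) \to \E(Fx,Fy)$. By hypothesis $F1_x \cong 1_{Fx}$, and we can choose natural isomorphisms
\begin{equation*}
\varphi_{g,f} \colon Fg\, Ff \to F(gf).
\end{equation*}
Iterating $\varphi$ according to a bracketing $b$ of $n$ letters gives a natural isomorphism $\Phi_b \colon Ff_n \cdots Ff_1 \to F(f_n \cdots f_1)$. For two bracketings there is a unique $a(b,b') \in C^n(\A)$ with $\Phi_{b'} = F(a(b,b')) \circ \Phi_b$, and we have $a(b,b'') = a(b,b') + a(b',b'')$.

Let $\omega = a\big((hg)f,\, h(gf)\big) \in C^3(\A)$. By naturality of $\varphi$, the values of $a$ along the edges
\begin{gather*}
((kh)g)f \to (k(hg))f \to k((hg)f) \to k(h(gf)), \\
((kh)g)f \to (kh)(gf) \to k(h(gf))
\end{gather*}
are $d^0\omega, d^2\omega, d^4\omega$ and $d^3\omega, d^1\omega$ respectively. Hence $\delta\omega = 0$. Replacing $\varphi$ by $F(\beta) \circ \varphi$, with $\beta \in C^2(\A)$, replaces $\omega$ by $\omega - \delta\beta$. We may therefore assume that $\omega = 0$.

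The unit constraints now come for free, compare \cite{Koc08}. Let $e = F1_x$ and $m = \varphi_{1,1} \colon ee \to e$. Since $e \cong 1$, there is a unique $\iota \colon 1 \to e$ with $m \circ (\iota\, e) = \mathrm{id}_e$. The interchange law gives $(\iota\, e) \circ \iota = (e\, \iota) \circ \iota$, so $\iota\, e = e\, \iota$. From $\omega = 0$ we get $m\, Ff = e\, \varphi_{1,f}$. Precomposing with $\iota\, e\, Ff$ and using interchange again, we obtain $\mathrm{id} = (\iota\, Ff) \circ \varphi_{1,f}$. In the same way $\mathrm{id} = (Fg\, \iota) \circ \varphi_{g,1}$. Thus $(F, \varphi, \iota)$ is a pseudofunctor. It lifts the given equivalence, so it is itself an equivalence.

Given two lifts, we may assume by transport of structure that they have the same underlying functors $F$. Their constraints then satisfy $\varphi' = F(\beta) \circ \varphi$ with $\delta\beta = 0$, and we write $\beta = \delta\gamma$. The automorphisms $F(-\gamma(f))$ of $Ff$ intertwine $\varphi$ and $\varphi'$. They also intertwine the unit constraints, which are determined by $\varphi$ and $\varphi'$. This is the required natural equivalence.
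\end{proof}

\subsection{Surface conventions}

Surfaces are oriented, and diffeomorphisms preserve the orientation. For a compact surface $S$ we denote by $\Mod(S)$ the group of isotopy classes of diffeomorphisms that are the identity near $\partial S$. A simple closed curve is \textbf{essential} if it does not bound a disc, so it is allowed to be a boundary circle. We denote the Dehn twist about $c$ by $T_c$. We will use the following standard facts, see Chapters 1--3 of \cite{FM12}.
\begin{enumerate}
\item[(M1)] Two disjoint essential curves are isotopic if and only if they cobound an annulus. The twists about pairwise disjoint, pairwise non-isotopic essential curves are a basis of a free abelian group. A mapping class commuting with $T_c$ fixes the isotopy class of $c$.
\item[(M2)] Let $S$ be connected with $\chi(S) < 0$, and let $\Gamma$ be a family of pairwise disjoint, pairwise non-isotopic essential curves containing $\partial S$. Restriction defines a homomorphism from the subgroup of $\Mod(S)$ fixing the class of each curve in $\Gamma$ to the mapping class group of the punctured surface $S \setminus \Gamma$. Its kernel is generated by the twists about the curves in $\Gamma$.
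\item[(M3)] Consider a connected punctured surface of negative Euler characteristic, and a mapping class that fixes some puncture and commutes with all Dehn twists. This class is trivial, or the hyperelliptic involution of a once-punctured torus, or a transposition of two punctures of a thrice-punctured sphere.
\item[(M4)] The mapping class group of a one-holed torus has a central element, the \textbf{half twist}, whose square is the boundary twist. It induces the hyperelliptic involution. In particular, it preserves the class of every non-separating curve and exchanges its two sides.
\end{enumerate}

\section{The category $\C$}

In this section we compute the complex of Lemma~\ref{lem:obstruction} for categories of surfaces and deduce that $\C$ is rigid.

\begin{definition}
Let $\C$ be the symmetric monoidal $\infty$-category whose objects are the disjoint unions of $p \geq 0$ numbered circles, and whose mapping spaces are
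\begin{equation*}
\C(p,q) = \coprod_{[S]} B\Diff(S, \partial S).
\end{equation*}
Here $S$ runs over the diffeomorphism classes, relative to the boundary, of cobordisms from $p$ to $q$ in which every component has an incoming circle. Let $\C' \subset \C$ consist of the cobordisms in which every component also has an outgoing circle.
\end{definition}

The components of these diffeomorphism groups are contractible \cite{ES70}. Therefore, $\C$ is presented by the groupoids of cobordisms and isotopy classes of diffeomorphisms. We suppress the canonical associativity and unit isomorphisms of gluing, as the coherence theorem for bicategories permits.

An object of $\C^\otimes$ is a tuple $(p_1, \dots, p_k)$. A morphism to $(q_1, \dots, q_l)$ consists of a pointed map $\alpha \colon \{*, 1, \dots, k\} \to \{*, 1, \dots, l\}$ and, for each $j$, a cobordism from $\coprod_{\alpha(i) = j} p_i$ to $q_j$. We say that the circles of $p_i$ are \textbf{discarded} if $\alpha(i) = *$. The \textbf{surface} of the morphism is the disjoint union of its $l$ cobordisms, and the automorphism group of the morphism is the mapping class group of this surface.

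For a subcategory $B$ of $\pi_0\C^\otimes$, let $\C_B \subset \C^\otimes$ consist of the objects of $B$ and the components of mapping spaces that belong to $B$. All of $\C$, $\C'$, $\C^\otimes$ and $\C'^\otimes$ are of this form.

\subsection{Curves and twists}

Let $\sigma = (x_0 \to \cdots \to x_n)$ be a string with $n \geq 1$, and let $S(\sigma)$ be the surface of its composite. It contains those circles of $x_i$ that are not discarded by $x_i \to x_n$, which we call its \textbf{circles of level} $i$. The circles of all levels cut $S(\sigma)$ into \textbf{pieces}. A piece of level $i$, meaning one that comes from $x_{i-1} \to x_i$, is bounded by circles of levels $i-1$ and $i$, at least one of which has level $i-1$. For $n = 0$, we let $S(\sigma)$ be the union of the cylinders on the circles of $x_0$, and we assign level $0$ to these circles.

A \textbf{curve} of $\sigma$ is an isotopy class in $S(\sigma)$ of essential circles, of any levels. Its \textbf{level} $\ell(c)$ is the least level of a circle in it. The finite set $K(\sigma)$ of curves does not depend on the cobordisms chosen to represent $\sigma$. For $c \in K(\sigma)$ we define
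\begin{equation*}
t_c =
\begin{cases}
\text{the half twist of } T & \text{if $c$ bounds a one-holed torus $T \subset S(\sigma)$}, \\
T_c & \text{otherwise}.
\end{cases}
\end{equation*}
The torus is unique up to isotopy, since $S(\sigma)$ has no closed component.

\begin{lemma} \label{lem:centralizer}
The group $Z(\sigma)$ is free abelian with basis $\{t_c\}_{c \in K(\sigma)}$.
\end{lemma}

\begin{proof}
We may work in one component $S$ of $S(\sigma)$. The claim is clear for discs and annuli, so we assume that $\chi(S) < 0$. We have to find the centralizer of the subgroup $H \subset \Mod(S)$ generated by the classes supported on a piece. Each $t_c$ centralizes $H$; for a half twist this holds by (M4), since every piece lies inside or outside its torus. The elements $t_c$ commute with each other, and they are independent by (M1) applied to their squares. It remains to show that they generate the centralizer.

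Choose a family $\Gamma$ of circles containing $\partial S$ and exactly one representative of each curve. Every component $P$ of $S \setminus \Gamma$ has negative Euler characteristic. A circle lying in $P$ bounds a disc in $P$ or is parallel to one of its ends. Removing the maximal such discs and collars from $P$ leaves a single piece. It follows that $H$ contains all Dehn twists about curves in $P$.

Let $f$ centralize $H$. By (M1) it fixes the class of every curve in $\Gamma$. It therefore acts on the dual graph of $\Gamma$ preserving each edge, and it fixes the vertices adjacent to $\partial S$. Since the graph is connected, $f$ fixes all vertices, and the only edges it can reverse are loops. Every $P$ has an end corresponding to a circle of $\partial S$ or to an edge that is not a loop. Thus the restriction of $f$ to $P$ fixes a puncture, and it commutes with all Dehn twists.

By (M3), this restriction is trivial except possibly in two cases. In the first, $P$ is a once-punctured torus. In the second, $P$ is a pair of pants two of whose ends are glued to each other and exchanged by $f$. In both cases the closure of $P$ is a one-holed torus bounded by a curve $c$. By (M4), multiplying $f$ by $t_c$ makes the restriction to $P$ trivial and leaves the other restrictions unchanged. After doing this for all such $P$, the class $f$ is a product of twists about $\Gamma$ by (M2).
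\end{proof}

Extending a string to the right can create discs and annuli, so it can destroy or identify curves. This does not happen on the left.

\begin{lemma} \label{lem:left}
Let $\tau = (x_i \to \cdots \to x_n)$ be a final segment of $\sigma$. The inclusion of surfaces induces an injection $K(\tau) \to K(\sigma)$ and sends each $t_c$ to $t_c$.
\end{lemma}

\begin{proof}
Let $R \subset S(\sigma)$ be a subsurface whose boundary consists of circles of level at least $i$. It is a union of pieces, and we take one of least level $j$. This piece has a circle of level $j-1$. The piece on the other side of that circle, if there is one, has level $j-1$ and is not in $R$. The circle therefore lies in $\partial R$, so $j - 1 \geq i$ and $R \subset S(\tau)$. We apply this to discs, annuli and one-holed tori.
\end{proof}

We can now describe the cofaces. For $j < n$, the map $d^j \colon Z(d_j\sigma) \to Z(\sigma)$ is induced by an injection $K(d_j\sigma) \to K(\sigma)$. For $j = 0$ this is Lemma~\ref{lem:left}, and for $0 < j < n$ the two surfaces coincide. The map $d^n$ sends $t_{c'}$ to zero if the circles of $c'$ are discarded or become inessential. Otherwise it sends $t_{c'}$ to $t_c$ or $2t_c$, where $c$ is the curve of $\sigma$ containing these circles.

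\subsection{Links}

\begin{definition}
Let $\tau = (x_0 \to \cdots \to x_m)$ be a string in $B$ and let $c$ be a curve of $\tau$ of level $0$. The \textbf{link} $L(\tau,c)$ is the full subcategory of the slice $B/x_0$ on those morphisms $y \to x_0$ for which $c$ has level $1$ in the string $(y \to x_0 \to \cdots \to x_m)$.
\end{definition}

\begin{lemma} \label{lem:acyclic}
If every link in $B$ has a contractible nerve, then $C^*(\C_B)$ is acyclic.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:centralizer}, an $n$-cochain is an integer-valued function on the pairs $(\sigma,c)$, where $\sigma$ is a string of length $n$ and $c \in K(\sigma)$. Let us call $n - \ell(c)$ the depth of the pair. We claim that
\begin{equation} \label{eq:delta}
(\delta a)(\sigma,c) = \sum_{j < \ell(c)} (-1)^j a(d_j\sigma, c) + r,
\end{equation}
where $r$ is a linear combination of values of $a$ on pairs of smaller depth than $(\sigma,c)$.

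If $j < \ell(c)$, then $j < n$ and $c$ is a curve of $d_j\sigma$ of level $\ell(c) - 1$. This gives the displayed terms, which have the same depth as $(\sigma,c)$. If $j \geq \ell(c)$, then any curve $c'$ of $d_j\sigma$ that is sent to $c$ has level at least $\ell(c)$ in $d_j\sigma$. Since $d_j\sigma$ has length $n-1$, the pair $(d_j\sigma, c')$ has smaller depth. This proves the claim.

The cochains vanishing in depth less than $m$ therefore form a subcomplex $F^m$. We identify $F^m/F^{m+1}$. A pair $(\sigma,c)$ of depth $m$ and level $\ell$ determines the string $\tau = (x_\ell \to \cdots \to x_n)$ of length $m$, and by Lemma~\ref{lem:left} a unique curve $c$ of $\tau$ of level $0$. Conversely, fix such a pair $(\tau,c)$ and consider any extension $\sigma$ of $\tau$ to the left by objects $x_0, \dots, x_{\ell-1}$. By Lemma~\ref{lem:left}, the curve $c$ is isotopic in $S(\sigma)$ to a circle of level $j < \ell$ if and only if it is so in the surface of $(x_j \to x_\ell \to \cdots \to x_n)$. Hence $c$ has level $\ell$ in $\sigma$ if and only if all the morphisms $x_j \to x_\ell$ with $j < \ell$ belong to $L(\tau,c)$.

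Thus the pairs $(\sigma,c)$ giving rise to $(\tau,c)$ are the $(\ell-1)$-simplices of the nerve of $L(\tau,c)$, including the empty simplex for $\ell = 0$. By \eqref{eq:delta}, the complex $F^m/F^{m+1}$ is, up to a shift, the product over all $(\tau,c)$ of the augmented cochain complexes of these nerves. It is therefore acyclic. Consequently, every cocycle in $F^m$ is cohomologous to one in $F^{m+1}$. Since $F^{n+1}$ vanishes in degree $n$, the lemma follows.
\end{proof}

\begin{lemma} \label{lem:links}
If $B$ is one of $\pi_0\C$, $\pi_0\C'$, $\pi_0\C^\otimes$ and $\pi_0\C'^\otimes$, then every link in $B$ has a contractible nerve.
\end{lemma}

\begin{proof}
We start with $B = \pi_0\C$, and we show that $L = L(\tau,c)$ is cofiltered. Call a cobordism \textbf{large} if it is connected, has positive genus and has exactly one incoming circle. Every object is the target of large cobordisms of all positive genera. Two large cobordisms with the same target and Euler characteristic are equal in $B$. If $u$ is large then so is any composite $au$, because every component of $a$ has an incoming circle.

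A large cobordism with target $x_0$ belongs to $L$. Indeed, an annulus between its incoming circle and a circle of $x_0$ would be a union of pieces, and would contain a piece of positive genus. In particular, $L$ is not empty.

Let $a \colon y \to x_0$ and $a' \colon y' \to x_0$ be objects of $L$. Choose large cobordisms $u$ and $u'$ with targets $y$ and $y'$ such that $au$ and $a'u'$ have the same genus. Then $au = a'u'$ is an object of $L$ mapping to both $a$ and $a'$.

Let $b, b' \colon y \to y'$ be two morphisms from $a$ to $a'$. The Euler characteristic is additive under composition, so $\chi(b) = \chi(b')$. For a large $u$ with target $y$ we then have $bu = b'u$, and $u$ is a morphism from $au$ to $a$ in $L$. Hence $L$ is cofiltered, and its nerve is contractible.

The same proof applies to $\pi_0\C'$. There $x_0$ is not empty, so all objects mapping to it are non-empty, and the large cobordisms we used lie in $\C'$.

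Now let $B = \pi_0\C^\otimes$ and $x_0 = (p_1, \dots, p_k)$. Let $L_0 \subset L$ be the full subcategory on the morphisms lying over an identity of $\Fin$. Every morphism $y \to x_0$ factors as a cocartesian morphism $y \to \bar y$, which discards some entries and takes disjoint unions of the others, followed by a morphism $\bar y \to x_0$ over the identity. The morphisms $y \to x_0$ and $\bar y \to x_0$ have the same surface. Thus $y \mapsto \bar y$ defines a left adjoint to the inclusion $L_0 \subset L$, and the two nerves are homotopy equivalent. The category $L_0$ is a full subcategory of $\prod_i \pi_0\C/p_i$ containing all $k$-tuples of large cobordisms, so the argument above, applied in each entry, shows that it is cofiltered. For $\pi_0\C'^\otimes$ we argue in the same way, omitting the entries with $p_i = 0$, whose slice categories are trivial.
\end{proof}

\begin{theorem} \label{thm:surfaces}
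The categories $\C$ and $\C'$ are rigid, both as $\infty$-categories and as symmetric monoidal $\infty$-categories.
\end{theorem}

\begin{proof}
By Lemmas~\ref{lem:acyclic} and~\ref{lem:links}, we can apply Lemma~\ref{lem:obstruction} to each of $\C$, $\C'$, $\C^\otimes$ and $\C'^\otimes$.
\end{proof}

\begin{remark}
Rigidity does not pass to subcategories. The invertible cobordisms on $p$ circles form a $2$-group with $\pi_0 = \Sigma_p$ and $\pi_1 = \Z^p$. Its $k$-invariant is not visible in $\Ho$, and for $p \geq 5$ it can be altered by the non-zero element of $H^3(\Sigma_p; \Z^p) \cong H^3(\Sigma_{p-1}; \Z) \cong \Z/2$. In this subcategory all links are empty.
\end{remark}

\subsection{Closed surfaces}

Let $\Cob$ be the $\infty$-category defined like $\C$, but with no condition on the components of a cobordism.

\begin{proposition} \label{prop:closed}
The $\infty$-category $\Cob$ is not rigid.
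\end{proposition}

\begin{proof}
We present $\Cob$ by the topological groupoids of cobordisms and diffeomorphisms that are the identity near the boundary. We define $\E$ using the same cobordisms and the following morphisms. A morphism $S \to S'$ consists of a diffeomorphism between the unions of the non-spherical components, a bijection between the sets of spherical components, and a label in $\SO(3)$ for each sphere. When two such morphisms are glued, a newly created sphere is matched with the new sphere containing the same gluing circles, and is labeled by the identity.

By Smale's theorem \cite{Sma59}, we have $\Diff(S^2) \simeq \SO(3)$, so the mapping spaces of $\Cob$ and $\E$ are equivalent. Their composition maps can differ only in the coordinates $B\SO(3)$ of the new spheres. In $\E$ these coordinates are constant. In $\Cob$ they are induced by homomorphisms into the subgroup of $\Diff(S^2)$ fixing a tangent frame at a point of a gluing circle, and this subgroup is contractible. We obtain an isomorphism $\h\Cob \cong \h\E$.

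In either category, consider the space of composable pairs $\emptyset \to x \to \emptyset$ that are equivalent to the pair of discs $\emptyset \to S^1 \to \emptyset$. The component of each disc is contractible, so this space is $B\Aut(S^1) \simeq B\SO(2)$. Composition maps it to the component $B\SO(3)$ of the sphere, and an equivalence lifting our isomorphism would identify the two resulting maps. For $\Cob$, the map is induced by the inclusion $\SO(2) \to \SO(3)$ and is not null-homotopic. For $\E$, it factors through the $\infty$-category defined using only identity labels. There the component of the sphere is contractible, so the map is null-homotopic.
\end{proof}

\section{The operads $\fD$ and $\D$}

In this section we prove that the framed little discs operad $\fD$ and the little discs operad $\D$ are rigid. We take both to be empty in arity zero, and we restore the nullary operation of $\D$ at the end.

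Removing the interiors of the little discs identifies $\fD$, as an $\infty$-operad, with the suboperad of $\C$ on one circle whose operations are the connected cobordisms of genus zero. Thus $\fD^\otimes \simeq \C_B$, where $B$ is equivalent to the category of finite pointed sets and surjections.

\begin{theorem} \label{thm:framed}
The complex $C^*(\fD^\otimes)$ is acyclic and the $\infty$-operad $\fD$ is rigid.
\end{theorem}

\begin{proof}
By Lemmas~\ref{lem:obstruction} and~\ref{lem:acyclic}, it suffices to show that each link $L = L(\tau,c)$ is contractible. Write $x_0 = I_+$. Distinct incoming circles of $S(\tau)$ are not isotopic, so $c$ corresponds to a single element of $I$. An object of $B/x_0$ is a pointed surjection $\alpha \colon J_+ \to I_+$. If $\alpha^{-1}(c)$ has one element, then $c$ bounds a cylinder with an incoming circle. If it has more, then $c$ separates at least two incoming circles from the outgoing one, or is itself the outgoing one, and it is not isotopic to an incoming circle. Hence $L$ consists of the surjections with $|\alpha^{-1}(c)| \geq 2$.

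Define an endofunctor of $L$ by replacing $J$ with $J \times \{0,1\}$ and precomposing $\alpha$ with the projection. The surjections
\begin{equation*}
J_+ \longleftarrow (J \times \{0,1\})_+ \xrightarrow{\ \alpha \wedge \mathrm{id}\ } (I \times \{0,1\})_+
\end{equation*}
are natural transformations from this functor to the identity and to a constant functor. The nerve of $L$ is therefore contractible.
\end{proof}

\begin{theorem} \label{thm:discs}
The cohomology of $C^*(\D^\otimes)$ is $\Z$ in degree $1$ and zero otherwise, and the $\infty$-operad $\D$ is rigid.
\end{theorem}

\begin{proof}
We have $\fD(k) = \D(k) \times \SO(2)^k$, so $\pi_1\D(k)$ is the kernel of the homomorphism $\pi_1\fD(k) \to \Z^k$ recording the rotation of each little disc. With a suitable sign convention, the twist about a circle rotates once each of the discs it surrounds. In particular, $\pi_1\fD(k)$ is generated by $\pi_1\D(k)$ and the incoming boundary twists, and the outgoing boundary twist is the product of the incoming ones with an element of $\pi_1\D(k)$.

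Fix a string $\sigma$, and let $I(\sigma)$ be its set of circles of level $0$. Let $H_0 \subset H$ be the subgroups of $\Mod(S(\sigma))$ generated by the fundamental groups of the unframed and framed spaces of operations, respectively, associated to the pieces. By induction on the level, the twist about any circle lies in the subgroup generated by $H_0$ and the twists about $I(\sigma)$. These twists are central, and together with $H_0$ they generate $H$. Thus $H_0$ and $H$ have the same centralizer in $\Mod(S(\sigma))$, and we obtain exact sequences
\begin{equation*}
0 \to Z_{\D}(\sigma) \to Z_{\fD}(\sigma) \to \Z^{I(\sigma)} \to 0.
\end{equation*}

Rotations add under composition. The quotient complex $C^*(\fD^\otimes)/C^*(\D^\otimes)$ is therefore the cochain complex of the nerve of the following category. Its objects are the finite sets $X$ with two distinct marked points $*$ and $i$, and its morphisms are the surjections preserving both. Give $X \times \{0,1\}$ the marked points $(*,0)$ and $(i,1)$. The two projections of this product are natural transformations to the identity and to a constant functor, so the nerve is contractible. The long exact sequence and Theorem~\ref{thm:framed} give the cohomology of $C^*(\D^\otimes)$, and Lemma~\ref{lem:obstruction} applies.
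\end{proof}

\begin{corollary}
Let $\D_*$ be the little discs operad with its nullary operation. For every $\infty$-operad $\Pp$, every equivalence $\h\D_* \to \h\Pp$ is induced by an equivalence $\D_* \to \Pp$.
\end{corollary}

\begin{proof}
Theorem~\ref{thm:discs}, applied to the part of $\Pp$ in positive arities, gives a map $\D \to \Pp$. We regard it as a non-unital $E_2$-algebra in the symmetric monoidal envelope of $\Pp$. The image of the nullary operation is a unit up to homotopy for this algebra. By Theorem~5.4.4.5 of \cite{Lur17}, every non-unital $E_2$-algebra with a homotopy unit extends to a unital one. Since $\Pp$ is a full suboperad of its envelope, we obtain a map $\D_* \to \Pp$, and it induces the given equivalence in each arity.
\end{proof}

\section{Graph models}

In this section we apply rigidity to normalized cacti and to fat graphs. We use no property of these models other than the homotopy equivalences recalled below.

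\subsection{Normalized cacti}

Let $\Cact(k)$ be the space of cacti with $k \geq 1$ lobes, and let $\Cact^1(k)$ be the subspace of those whose lobes all have length $1$. Kaufmann \cite{Kau05} proves that the operad $\Cact$ is weakly equivalent to $\fD$. He also defines non-associative gluing maps on the spaces $\Cact^1(k)$, and shows that the inclusions $\Cact^1(k) \to \Cact(k)$ are equivariant homotopy equivalences that commute with gluing up to homotopy. Normalized cacti therefore form an operad in $\Ho$ isomorphic to $\h\fD$. His results for spineless cacti similarly identify the normalized spineless cacti with $\h\D$.

The main theorem of \cite{BCL22} provides a dendroidal Segal space whose spaces of operations are the spaces $\Cact^1(k)$, and whose structure maps in $\Ho$ are the ones above. We regard it as an $\infty$-operad by means of \cite{CM13}.

\begin{corollary} \label{cor:cacti}
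Every $\infty$-operad whose underlying operad in $\Ho$ is that of normalized cacti is equivalent to $\fD$. In particular, the $\infty$-operad of \cite{BCL22} is, in positive arities, equivalent to the framed little discs operad. Every $\infty$-operad whose underlying operad in $\Ho$ is that of normalized spineless cacti is equivalent to $\D$.
\end{corollary}

\begin{proof}
Apply Theorems~\ref{thm:framed} and~\ref{thm:discs} to Kaufmann's isomorphisms.
\end{proof}

\subsection{Fat graphs}

Let $M(p,q)$ be the space of admissible metric fat graphs of \cite{Ega15} whose associated cobordism belongs to $\C'(p,q)$. These spaces have the homotopy type of CW-complexes. Egas Santander constructs gluing maps
\begin{equation*}
M(p,q) \times M(q,r) \to M(p,r), \qquad (f,g) \mapsto g \cdot f,
\end{equation*}
and homotopy equivalences $e \colon M(p,q) \to \C'(p,q)$ under which gluing of graphs is homotopic to gluing of surfaces. Thus $M$ is a category enriched in $\Ho$, isomorphic to $\h\C'$.

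\begin{corollary} \label{cor:graphs}
The gluing maps are the binary compositions of an $A_\infty$-category structure, with units up to homotopy, on the spaces $M(p,q)$. For every such structure, the maps $e$ lift to an essentially unique equivalence from the associated $\infty$-category to $\C'$.
\end{corollary}

\begin{proof}
We pass to fundamental groupoids and choose natural isomorphisms $e(g)e(f) \cong e(g \cdot f)$. Since $e$ is an equivalence, they determine a natural isomorphism
\begin{equation*}
(h \cdot g) \cdot f \cong h \cdot (g \cdot f),
\end{equation*}
which we represent by a homotopy. It satisfies the pentagon identity, since the images under $e$ of all five bracketings are compatibly identified with $e(k)e(h)e(g)e(f)$. The homotopy therefore extends over the two-dimensional associahedron. The spaces of maps from products of the $M(p,q)$ to any one of them are $1$-types, so there is no obstruction to extending inductively over the associahedra of higher dimension. The preimages of the cylinders are units up to homotopy.

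Any $A_\infty$-structure extending the gluing maps has such units, and so defines an $\infty$-category $\E$ with $\h\E = M$, see \cite{Har15}. We conclude by Theorem~\ref{thm:surfaces}.
\end{proof}

\begin{remark}
By the monoidal part of Theorem~\ref{thm:surfaces}, the same uniqueness holds for any extension of such a structure to a symmetric monoidal $\infty$-category whose tensor product and symmetry agree, in $\Ho$, with those of $\C'$.
\end{remark}

\subsection{Relations to earlier work}

Fiedorowicz \cite{Fie98} recognizes $E_2$-operads through braid group actions on the universal covers of their spaces, and Salvatore and Wahl \cite{SW03} do the same for framed $E_2$-operads using ribbon braid groups. To lift an operad structure to universal covers, one uses a contractible system of base points that is compatible with composition, typically a map from an $A_\infty$-operad. Coherent associativity is thus part of the input of these principles. Theorems~\ref{thm:framed} and~\ref{thm:discs} need no input of this kind. Similarly, Wahl \cite{Wah04} compares two coherent structures on mapping class groups by constructing an explicit rectification, whereas Theorem~\ref{thm:surfaces} applies to all models of $\C$ at once.

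Horel \cite{Hor17} shows that the group of homotopy automorphisms of the little discs operad is $\mathrm{O}(2)$. This is consistent with the copy of $\Z$ in degree $1$ in Theorem~\ref{thm:discs}.

Dwyer and Kan \cite{DK92} study the realization of diagrams in $\Ho$ whose maps are centric. For aspherical spaces this asks that the centralizers $Z(\sigma)$ be no larger than the centers of the source groups, and the obstruction groups are then higher limits of these centers. Here the centralizers also contain half twists created by gluing, so we work with the full complex $C^*$. The filtration in Lemma~\ref{lem:acyclic} is in the spirit of the method used by Jackowski, McClure and Oliver \cite{JMO92} to prove the vanishing of higher limits.

\end{document}
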